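\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[A Lorentz gas with a self-consistent field]{Boltzmann--Grad limit for a random Lorentz gas with a self-consistent field}
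\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles that interact through a smooth mean-field potential and are reflected by $\mu$ small fixed spheres, placed at random in a torus of dimension $d\ge3$. In the Boltzmann--Grad scaling, and for almost every choice of the centres, we prove convergence to the Vlasov equation with a linear Boltzmann collision term. The result covers the Vlasov equation in the perforated torus and the Hamiltonian system of $N$ particles, with $N$ larger than every power of $\mu$. It holds on a time interval that depends only on the potential. It holds for all times if the datum has planar symmetry, or if the coupling is a Gaussian thermostat. The main step is a Boltzmann--Grad limit that is uniform in the force field, so that the field may depend on the obstacles in an arbitrary way.
\end{abstract}

\maketitle
\tableofcontents

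\section{Introduction}

The kinetic equations used for charge transport and for dilute gases with long-range forces contain two terms of different origin: a self-consistent force and a collision operator. Each has been derived from mechanics on its own. The Vlasov term comes from the mean-field limit of Braun--Hepp \cite{BH} and Dobrushin \cite{Dob}. The collision term comes from the low-density limit, established for hard spheres by Lanford \cite{Lan} and extended to long times in \cite{DHM}. For equations that contain both terms, such as the Vlasov--Boltzmann system of \cite{BELM}, the derivations from deterministic dynamics that we know of are formal.

In this paper we carry out the two limits together for the Lorentz gas, in which the collisions are with fixed random scatterers. Without interaction, its limit is the linear Boltzmann equation. This was proved on average over the scatterers by Gallavotti \cite{Gal}, extended by Spohn \cite{Spo}, and proved for almost every configuration by Boldrighini, Bunimovich and Sinai \cite{BBS}; see \cite{MS} for general point sets. Prescribed force fields were studied by Desvillettes and Ricci \cite{DR}, magnetic fields in \cite{BMHH,NSS}, and a test particle in a mean-field potential, in the weak-coupling regime, in \cite{Now}. In none of these works is the force generated by the moving particles. We are not aware of an earlier derivation of the Boltzmann--Grad limit with such a feedback.

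The feedback creates a specific difficulty. Let $\eps$ be the radius of the scatterers. The self-consistent field depends on all their positions, so it cannot be frozen when one averages over them. Nor can it be replaced by its limit along a trajectory, since $n$ collisions amplify an error by a factor $\eps^{-n}$. A priori, fluctuations of the field of size $\eps^{10}$ could steer the particles and bias their later collisions.

Our starting point is the recent work of Castorrini \cite{Cas} on the mean-field limit in a fixed, thermostatted Sinai billiard. We take three ideas from it. The first is to regard the \emph{history} of the coupling as the unknown, in a compact set, and to study the billiard for each prescribed history. The second is to compare two histories only after integration over the initial data, in collision coordinates, where Lebesgue measure becomes a flux measure and absorbs the singular factors. The third is to continue past the last time at which two histories agree. The table is fixed in \cite{Cas}, and the constants depend on it. Here we need a comparison that survives the limit $\eps\to0$. We obtain the following results.
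\begin{itemize}
\item[--] \emph{Uniform limit} (Theorem~\ref{thm:uniform}). For almost every sequence of centres, the Boltzmann--Grad limit holds simultaneously for all converging sequences of histories, provided that free trajectories of the limit history do not return to their starting point.
\item[--] \emph{Self-consistent field} (Theorem~\ref{thm:main}). The Vlasov equation in the perforated torus, and the $N$-particle system, converge to the Vlasov--linear Boltzmann equation. If $\Phi$ is the potential, this holds for all data on every interval $[0,T]$ with $T<\pi\|D^2\Phi\|_\infty^{-1/2}$, whatever the mean free path. It continues to hold as long as the limit field has no degenerate return, in particular for all times if the datum has planar symmetry.
\item[--] \emph{Gaussian thermostat} (Theorem~\ref{thm:thermo}). The thermostatted Lorentz gas converges for all times to a thermostatted linear Boltzmann equation, of the kind obtained in \cite{BCELM} from stochastic collisions.
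\end{itemize}

The proof compares two counts. For a fixed history, each of the $\mu\sim\eps^{1-d}$ scatterers is seen by a set of initial data of measure $O(1/\mu)$. Hence the collision statistics deviate from their mean with probability at most $e^{-c\mu}$. A union bound is therefore available for $e^{o(\mu)}$ histories. This suffices to approximate every history within $o(\eps)$, but not within $\eps^n$. The key point is that precision $o(\eps)$ is enough, whatever the number of collisions. Given a trajectory for one history, we change its initial velocity so that, for the other history, it hits the same scatterers. This correction is not amplified, and the flux formula shows that it almost preserves Lebesgue measure.

Several tools are classical. The computation of the mean, and the observation that a lower bound suffices, are Gallavotti's. We use McDiarmid's inequality \cite{McD} and the entropy bounds of Kolmogorov and Tikhomirov \cite{KT}. The shadowing of nondegenerate collision chains by billiards with small scatterers appears, for other purposes, in \cite{Bol}.

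Our results do not cover the Coulomb potential, the dimension $d=2$, a number of particles that is polynomial in $\mu$, or collisions between moving spheres. We discuss these questions in Section~\ref{sec:open}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:model} describes the microscopic systems and the limit equation, and Section~\ref{sec:results} states the results. Section~\ref{sec:flow} studies a given history and shows that almost every Boltzmann path is nondegenerate. Section~\ref{sec:comp} compares two histories, and Section~\ref{sec:uniform} proves the uniform limit. The nonlinear problems are treated in Section~\ref{sec:nonlinear}.

\section{The model}\label{sec:model}

\subsection{Microscopic dynamics}
Let $d\ge3$, $\bT^d=\bR^d/\mathbb Z^d$ and $\lambda>0$. Let $c^1,c^2,\dots$ be independent uniform points of $\bT^d$. For a large integer $\mu$ define $\eps$ by
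\begin{equation}\label{eq:BG}
\mu\,\eps^{d-1}=\lambda .
\end{equation}
The obstacles are the closed balls of radius $\eps$ centred at $c^1,\dots,c^\mu$. They may overlap. We denote their complement by ${\bf D}_\mu$. A particle that reaches the point $c^i+\eps\omega$, with $\omega\in\bS^{d-1}$, is reflected according to
\[
v\longmapsto\cR_\omega v:=v-2\langle v,\omega\rangle\omega .
\]

Fix an even potential $\Phi\in C^5(\bT^d)$ and a probability density $f_0$ on $\bT^d\times\bR^d$ supported in $\{|v|\le R\}$. We write $z=(x,v)$. Let $z_1,z_2,\dots$ be independent with law $f_0$, and independent of the centres. The particle system starts from $z_1,\dots,z_N$, after deletion of the points that lie in an obstacle. Between reflections it follows
\begin{equation}\label{eq:newton}
\dot x_i=v_i,\qquad \dot v_i=-\frac1N\sum_j\nabla\Phi(x_i-x_j).
\end{equation}
Its formal limit as $N\to\infty$ is the Vlasov equation in ${\bf D}_\mu$ with specular reflection and force $-\nabla\Phi*\int f\,dv$. We treat the two systems together. Throughout, $m_\mu$ is the restriction to ${\bf D}_\mu\times\bR^d$ of one of the following measures:
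\begin{itemize}
\item[(V)] $f_0(z)\,dz$;
\item[(P)] $\frac1N\sum_{i\le N}\delta_{z_i}$, where $N=N_\mu$ satisfies $\log N_\mu/\log\mu\to\infty$.
\end{itemize}

\subsection{The kinetic equation}
The expected limit as $\mu\to\infty$ is
\begin{equation}\label{eq:VB}
\partial_tf+\langle v,\nabla_xf\rangle+\langle E,\nabla_vf\rangle=\lambda\,\mathcal Lf,
\qquad E=-\nabla\Phi*\int f\,dv,
\end{equation}
on $\bT^d\times\bR^d$, with $f(0)=f_0$ and
\[
\mathcal Lf(v):=\int_{\bS^{d-1}}\langle v,\omega\rangle_+\bigl[f(\cR_\omega v)-f(v)\bigr]\,d\omega .
\]
We denote by $b$ the volume of the unit ball of $\bR^{d-1}$, so that $\int\langle v,\omega\rangle_+\,d\omega=b|v|$.

\section{Definitions and results}\label{sec:results}

Fix $T,M_0,M_1>0$ and put $R_1:=R+M_0T$.

\begin{defn}[Histories]\label{def:hist}
A \emph{history} is a continuous field $E:[0,T]\times\bT^d\to\bR^d$ such that $D_xE$ is symmetric and
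\[
\|E(t,\cdot)\|_{W^{4,\infty}}\le M_0,\qquad |E(t,x)-E(s,x)|\le M_1|t-s| .
\]
The set of histories is denoted by $\cE$, and the uniform norm by $\|\cdot\|$.
\end{defn}

The set $\cE$ is convex and compact, and convergence in $\cE$ implies uniform convergence of $D_xE$. A \emph{free flight} is a solution of $\ddot X=E(t,X)$ that ignores the obstacles. Positions are lifted to $\bR^d$ whenever we differentiate them or consider displacements.

A point $z\in{\bf D}_\mu\times\bR^d$ is \emph{regular} for $E$ if its billiard trajectory in the field $E$ has finitely many contacts on $[0,T]$, none at time $T$, each of them transversal and with a single obstacle.

\begin{defn}[Microscopic solutions]\label{def:micro}
A \emph{solution} with datum $m_\mu$ is a history $E_\mu$ for which $m_\mu$-almost every point is regular and
\begin{equation}\label{eq:micro-fp}
E_\mu(t,x)=-\int\nabla\Phi(x-y)\,f_\mu(t,dy\,dv),
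\end{equation}
where $f_\mu(t)$ is the image of $m_\mu$ under the billiard flow of $E_\mu$.
\end{defn}

In case (P) this is \eqref{eq:newton}. In case (V) it is the Lagrangian form of the Vlasov equation.

We describe trajectories by their \emph{collision data}. Let $\Theta_n$ be the set of
\[
\theta=(x,v,t_1,\omega_1,\dots,t_n,\omega_n),\qquad 0<t_1<\dots<t_n<T,\quad\omega_k\in\bS^{d-1},
\]
and let $\Theta$ be the disjoint union of the $\Theta_n$, $n\ge0$. The \emph{path} $(X,V)=(X^E,V^E)(\cdot\,;\theta)$ starts from $(x,v)$, is a free flight between the times $t_k$, and satisfies $V(t_k^+)=\cR_{\omega_k}V(t_k^-)$. If $|v|\le R$, its speed is at most $R_1$. Its normal velocities are
\[
\nu_k:=-\langle V(t_k^-),\omega_k\rangle .
\]
We denote by $Q^\mu_E$ the image of $m_\mu$, restricted to the regular points, under the map that sends a point to the collision data of its billiard trajectory. It is a random measure on $\Theta$ of mass at most one.

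The \emph{Boltzmann process} follows free flights and jumps from $v$ to $\cR_\omega v$ at rate $\lambda\langle-v,\omega\rangle_+\,d\omega$. The law of its collision data is the probability measure
\begin{equation}\label{eq:PE}
dP_E(\theta)=f_0(x,v)\,\lambda^n\prod_{k=1}^n(\nu_k)_+\,\exp\Bigl(-\lambda b\int_0^T|V(t)|\,dt\Bigr)\,d\theta
\qquad\text{on }\Theta_n .
\end{equation}
The law $f^E(t)$ of $(X(t),V(t))$ is the Duhamel series of the first equation in \eqref{eq:VB}. Accordingly, a \emph{solution of \eqref{eq:VB}} is a pair $(E,f^E)$, where $E\in\cE$ is a fixed point of
\begin{equation}\label{eq:T}
\cT(E)(t,x):=-\int\nabla\Phi\bigl(x-X^E(t;\theta)\bigr)\,dP_E(\theta).
\end{equation}

We give $\Theta_n$ its product metric, truncated at $1$, and put different $\Theta_n$ at distance $1$. The bounded Lipschitz distance between measures on $\Theta$ is denoted by $\dist$. Convergence in this distance implies narrow convergence.

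\begin{defn}[Returns]\label{def:return}
Let $Y(t;s,z)$ be the free flight with state $z=(x,v)$ at time $s$. A \emph{return} is a triple $(s,t,z)$ with $s\ne t$, $|v|\le R_1$ and $Y(t;s,z)=x$ in $\bT^d$. It is \emph{degenerate} if the differential of $z\mapsto Y(t;s,z)-x$ has rank at most one. The history $E$ is \emph{non-returning} if for almost every $(s,z)$ there is no $t$ such that $(s,t,z)$ is a return.
\end{defn}

A condition of this kind cannot be avoided. On a closed orbit a particle passes again through a region that it has already explored, and the limit need not be Markovian \cite{DR,BMHH}.

\begin{thm}[Uniform Boltzmann--Grad limit]\label{thm:uniform}
In both cases {\rm(V)} and {\rm(P)}, the following holds almost surely. For every non-returning $E_*\in\cE$,
\[
\dist\bigl(Q^\mu_E,P_{E_*}\bigr)\longrightarrow0\qquad\text{as }\mu\to\infty\text{ and }E\to E_*\text{ in }\cE .
\]
\end{thm}

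The exceptional event does not depend on the histories, and no relation between $\|E-E_*\|$ and $\mu$ is required.

\begin{thm}[Self-consistent field]\label{thm:main}
Let $T>0$, $M_0=\|\nabla\Phi\|_{W^{4,\infty}}$ and $M_1=M_0R_1$.
\begin{enumerate}
\item[(1)] Equation \eqref{eq:VB} has a unique solution $(\overline E,f)$ on $[0,T]$. Microscopic solutions exist almost surely for every large $\mu$.
\item[(2)] Assume that $\overline E$ has no degenerate return. Then almost surely, for every choice of microscopic solutions,
\[
\|E_\mu-\overline E\|\to0,\qquad\dist\bigl(Q^\mu_{E_\mu},P_{\overline E}\bigr)\to0,
\]
and $f_\mu(t)$ converges narrowly to $f(t)$ for every $t\in[0,T]$.
\item[(3)] The assumption in {\rm(2)} holds for every $f_0$ and $\lambda$ if $T^2\|D^2\Phi\|_\infty<\pi^2$. It holds for every $T$ if $f_0$ depends on $x$ only through its first coordinate.
\end{enumerate}
\end{thm}

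The second application is the model of \cite{Cas}, placed in our random environment. Let $F\in\bR^d$ and $\int|v|^2f_0=1$. The force is now $F-\dot A(t)v$, where the friction $\dot A$ keeps the energy $u_\mu:=\int|v|^2dm_\mu$ constant. As in \cite[Section 5]{Cas}, a solution is a function $A_\mu$ with $A_\mu(0)=0$ and Lipschitz constant at most $|F|u_\mu^{-1/2}$, for which $m_\mu$-almost every point is regular and
\begin{equation}\label{eq:thermo-fp}
u_\mu A_\mu(t)=\int\langle F,X(t)-x\rangle\,dm_\mu .
\end{equation}
Here $X$ is the lifted billiard trajectory with friction $\dot A_\mu$.

\begin{thm}[Gaussian thermostat]\label{thm:thermo}
Let $T>0$. Almost surely, for every sequence of solutions, $A_\mu$ converges uniformly on $[0,T]$ to a deterministic function $A$. For every $t$, $f_\mu(t)$ converges narrowly to $f(t)$, where
\[
\partial_tf+\langle v,\nabla_xf\rangle+\operatorname{div}_v\bigl((F-\dot Av)f\bigr)=\lambda\,\mathcal Lf,
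\qquad\dot A=\int\langle F,v\rangle f,\qquad\int|v|^2f=1 .
\]
\end{thm}

Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and Theorems~\ref{thm:main} and~\ref{thm:thermo} in Section~\ref{sec:nonlinear}.

\section{The dynamics for a given history}\label{sec:flow}

\subsection{The billiard flow and the Boltzmann process}
We first record the standard facts about billiards that we use.

\begin{lem}\label{lem:billiard}
Fix $E\in\cE$ and a finite set of obstacles. Lebesgue-almost every point outside the obstacles is regular, and the billiard flow is injective and preserves Lebesgue measure. If $z$ is regular for $E$ and $E_j\to E$, then $z$ is regular for $E_j$ when $j$ is large, and the positions converge uniformly in time.
\end{lem}

\begin{proof}
The argument is written in detail for planar tables in \cite[Section 4]{Cas}, and it does not use the dimension. At a transversal contact the implicit function theorem gives continuous dependence, and the flow has Jacobian one. Injectivity follows by running the trajectory backwards. The map that sends $z$ to the time, position and velocity of its $k$-th contact transforms Lebesgue measure into the flux measure $|\langle v,\omega\rangle|\,dt\,d\sigma\,dv$, and its images for different $k$ are disjoint. At bounded speed the total flux is finite, so almost every point has finitely many transversal contacts. Finally, the states whose free flight is tangent to a sphere, meets the intersection of two spheres, or lies on a sphere at time $T$, form a countable union of $C^1$ images of manifolds of dimension less than $2d$.
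\end{proof}

The same proof in dimension $2dN$ shows that \eqref{eq:newton} has a unique solution for almost every initial configuration. Simultaneous contacts of two particles add one more set of lower dimension.

The Boltzmann process, unlike the billiard, depends on the history in a stable way.

\begin{lem}\label{lem:lip}
Let $E,E'\in\cE$, $t\le T$ and $w(t):=\int_0^t\|E(s,\cdot)-E'(s,\cdot)\|_\infty\,ds$. There is a constant $C$ such that, for every $\theta\in\Theta$,
\begin{equation}\label{eq:path-lip}
|X^E-X^{E'}|+|V^E-V^{E'}|\le Cw(t)\qquad\text{on }[0,t].
\end{equation}
Moreover, the laws of the collision data of the two Boltzmann processes on $[0,t]$ differ by at most $Cw(t)$ in total variation.
\end{lem}

\begin{proof}
The two paths undergo the same reflections at the same times, and reflections are isometries. Hence \eqref{eq:path-lip} follows from Gr\"onwall's lemma, with a constant independent of $n$. The laws on $[0,t]$ are given by \eqref{eq:PE} with $t$ in place of $T$. By \eqref{eq:path-lip}, their densities on $\Theta_n$ differ by at most $C^{n+1}(n+1)w(t)f_0$. Integration over the ordered times gives a factor $t^n/n!$, and we sum over $n$.
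\end{proof}

\subsection{Jacobi fields and returns}
Variations of a free flight solve $\ddot J=H(t)J$, where $H=D_xE(t,X(t))$ is continuous and symmetric. Hence $\langle J_1,\dot J_2\rangle-\langle\dot J_1,J_2\rangle$ is constant for any two solutions. A $d$-dimensional space of solutions on which this form vanishes is called \emph{Lagrangian}. The solutions that vanish at a given time form such a space. The next fact is classical.

\begin{lem}\label{lem:jacobi}
If $L$ is Lagrangian, the map $L\ni J\mapsto J(t)\in\bR^d$ is invertible for all but finitely many $t$ in a compact interval.
\end{lem}

\begin{proof}
Let $J_1,\dots,J_r$ be a basis of the kernel at time $s$, completed by $J_{r+1},\dots,J_d$ to a basis of $L$. The vectors $\dot J_i(s)$, $i\le r$, are independent, and so are the vectors $J_j(s)$, $j>r$. The two families are orthogonal, since $\langle\dot J_i,J_j\rangle=\langle J_i,\dot J_j\rangle=0$ at time $s$. Therefore
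\[
\det\bigl(J_1(t),\dots,J_d(t)\bigr)=(t-s)^r\bigl(a+o(1)\bigr),\qquad a\ne0,
\]
and the zeros of this determinant are isolated.
\end{proof}

\begin{lem}\label{lem:returns}
Let $E\in\cE$.
\begin{enumerate}
\item[(a)] If $E$ has no degenerate return, it is non-returning.
\item[(b)] If $|D_xE|\le\Lambda$, no return with $\Lambda|t-s|^2<\pi^2$ is degenerate.
\item[(c)] If $t_0<T$ and there is no degenerate return with $s,t\le t_0$, then the same holds with some $T'>t_0$ in place of $t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $s$. Near each return, the pairs $(t,z)$ that give a return lie in a $C^1$ submanifold of codimension two. Countably many of these submanifolds cover all returns, and their projections on the variable $z$ are null.

(b) Let $J$ be a Jacobi field vanishing at $s$ and $t$. By Poincar\'e's inequality on the interval between them,
\[
\int|\dot J|^2=-\int\langle HJ,J\rangle\le\Lambda\pi^{-2}|t-s|^2\int|\dot J|^2 .
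\]
Thus $J=0$, and $\partial_vY(t;s,z)$ has rank $d$.

(c) By (b), degenerate returns satisfy $|t-s|\ge\pi M_0^{-1/2}$. They therefore form a compact set.
\end{proof}

\subsection{Almost every path is good}
For $\theta\in\Theta_n$, the centres of the obstacles that would produce the path are
\[
c_k(\theta):=X^E(t_k;\theta)-\eps\omega_k,\qquad c(\theta):=(c_1(\theta),\dots,c_n(\theta)).
\]
We shall use two systems of coordinates on $\Theta_n$, given by the maps
\begin{equation}\label{eq:coords}
\Gamma_{E,\eps}(\theta):=\bigl(x,v,c(\theta)\bigr),\qquad
\Xi_{E,\eps}(\theta):=\bigl(x,t_n,\omega_n,c(\theta)\bigr).
\end{equation}
For $n=0$ both are the identity. These maps are $C^1$, and their differentials are continuous in $(E,\eps,\theta)$, including at $\eps=0$. The first map describes the initial value problem and degenerates as $\eps\to0$. The second describes a two-point problem, and we now show that it does not degenerate.

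\begin{defn}[Good paths]\label{def:good}
A point $\theta\in\Theta_n$ is \emph{good} for $E$ if:
\begin{enumerate}
\item[(G1)] $\nu_k>0$ for every $k$;
\item[(G2)] $X(t)\ne X(t_k)$ in $\bT^d$ for every $k$ and every $t\in[0,T]\setminus\{t_k\}$;
\item[(G3)] $D\Xi_{E,0}(\theta)$ is invertible.
\end{enumerate}
\end{defn}

\begin{prop}[Almost every path is good]\label{prop:good}
If $E$ is non-returning, then $P_E$-almost every $\theta$ is good.
\end{prop}

\begin{proof}
The measure $P_E$ is absolutely continuous and is carried by the points that satisfy (G1) and $|v|\le R$. It suffices to show that Lebesgue-almost every such point satisfies (G2) and (G3). We shall use that, when $\nu:=-\langle u,\omega\rangle\ne0$, the differential
\begin{equation}\label{eq:dR}
\delta\omega\longmapsto D_\omega(\cR_\omega u)\,\delta\omega=2\nu\,\delta\omega-2\langle u,\delta\omega\rangle\,\omega,
\qquad\delta\omega\perp\omega,
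\end{equation}
is injective. Since $|\cR_\omega u|=|u|$, its range is $(\cR_\omega u)^\perp$.

\emph{Step 1: condition {\rm(G2)}.}
Put $t_0=0$ and $t_{n+1}=T$. For fixed times and normals, the maps $(x,v)\mapsto(X(t_k),V(t_k^\pm))$ preserve Lebesgue measure. Since $E$ is non-returning, almost everywhere we have $X(t)\ne X(t_k)$ for $t\in[t_{k-1},t_{k+1}]\setminus\{t_k\}$.

Now let $k\ge2$. The arc $\gamma:=X([0,t_{k-1}])$ has finite length and does not depend on $(\omega_{k-1},t_k)$. Fix the earlier parameters. For each $\omega_{k-1}$, Lemma~\ref{lem:jacobi} shows that the derivative of $X(t_k)$ with respect to $V(t_{k-1}^+)$ is invertible for all but finitely many $t_k$. By \eqref{eq:dR} and Fubini's theorem, for almost every $t_k$ the map $\omega_{k-1}\mapsto X(t_k)$ is an immersion at almost every point. An immersion is locally bi-Lipschitz, so, up to a null set, the preimage of $\gamma$ has $\sigma$-finite one-dimensional Hausdorff measure. It is null in $\bS^{d-1}$, because $d-1\ge2$. Thus $X(t_k)\notin\gamma$ almost everywhere.

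For the arc $X([t_{k+1},T])$ we argue in the same way backwards in time. We use $(X(T),V(T))$ as coordinates in place of $(x,v)$, and vary $(\omega_{k+1},t_k)$.

\emph{Step 2: condition {\rm(G3)}.}
Fix $x$. For the path with only the first $k$ collisions and for $t>t_k$, let $\sA_k(t)$ be the differential of
\[
(v,t_1,\omega_1,\dots,t_k,\omega_k)\longmapsto\bigl(X(t_1),\dots,X(t_k),X(t)\bigr).
\]
For $n\ge1$, (G3) is equivalent to the invertibility of $\sA_{n-1}(t_n)$. By Lemma~\ref{lem:jacobi}, $\sA_0(t)$ is invertible for all but finitely many $t$. We claim that the same holds for $\sA_k(t)$ whenever $\sA_{k-1}(t_k)$ is invertible and $\nu_k>0$. The proposition then follows by induction and Fubini's theorem.

Let $\mathcal K$ be the space of variations of the parameters that leave $X(t_1),\dots,X(t_k)$ unchanged to first order. Since $\sA_{k-1}(t_k)$ is invertible, such a variation is determined by $(\delta t_k,\delta\omega_k)$, which can be chosen freely. If $\delta t_k=0$, all the earlier parameters have zero variation. Write $V^+=V(t_k^+)$, which is nonzero. After time $t_k$, an element of $\mathcal K$ produces a Jacobi field $J$ with
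\[
J(t_k)=-V^+\delta t_k,\qquad \dot J(t_k)=\delta V^+-E(t_k,X(t_k))\,\delta t_k .
\]
By \eqref{eq:dR}, the variations with $\delta t_k=0$ give exactly the initial data $(0,w)$ with $w\perp V^+$. One more variation gives $(V^+,w_0)$ for some vector $w_0$. These data span a space of dimension $d$. It is Lagrangian, since $\langle V^+,w\rangle=0$. The kernel of $\sA_k(t)$ consists of the elements of $\mathcal K$ with $J(t)=0$, so Lemma~\ref{lem:jacobi} proves the claim.
\end{proof}

\section{Comparison of two histories}\label{sec:comp}

The statements of this section are deterministic, and hold for every configuration of centres. Fix $E_*\in\cE$ and a point $\theta_*\in\Theta_n$ that is good for $E_*$.

\subsection{Collision coordinates}

\begin{lem}[Local charts]\label{lem:chart}
There are a relatively compact coordinate ball $B\subset\Theta_n$ around $\theta_*$, a neighbourhood $\cU$ of $E_*$ in $\cE$, and $\eps_0,C>0$, such that the following holds for $E\in\cU$ and $0<\eps\le\eps_0$.
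\begin{enumerate}
\item[(a)] For $\theta\in B$ we have $\nu_k\ge1/C$, and the path meets the closed ball of radius $\eps$ around $c_k(\theta)$ only at time $t_k$.
\item[(b)] $\Gamma_{E,\eps}$ is a diffeomorphism of $B$ onto its image, and
\begin{equation}\label{eq:flux}
|\det D\Gamma_{E,\eps}|=\prod_{k=1}^n\eps^{d-1}\nu_k .
\end{equation}
\item[(c)] $\Xi_{E,\eps}$ is a diffeomorphism of $B$ onto its image, with $|(D\Xi_{E,\eps})^{-1}|\le C$. The image of a ball of radius $r$ around $\theta$, contained in $B$, contains the ball of radius $r/C$ around $\Xi_{E,\eps}(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The bound on $\nu_k$ follows from (G1) and continuity. For a small fixed $\tau$ and $0<|t-t_k|\le\tau$,
\[
\langle X(t)-c_k,\omega_k\rangle\ge\eps+\nu_k|t-t_k|-\tfrac12M_0|t-t_k|^2>\eps .
\]
For $|t-t_k|\ge\tau$, (G2) and continuity give a positive lower bound on the distance from $X(t)$ to $X(t_k)$, uniformly for $(\theta,E)$ near $(\theta_*,E_*)$. Take $\eps_0$ smaller than a third of this bound.

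(b) The centre $c_k$ depends only on $z$ and on the first $k$ times and normals. Its derivative in $t_k$ is $V(t_k^-)$, and its derivative in $\omega_k$ is $-\eps$ times the identity on $\omega_k^\perp$. So $D\Gamma_{E,\eps}$ is block triangular, which gives \eqref{eq:flux}. By (a), the path is the billiard trajectory of $z$ among the obstacles centred at $c_1,\dots,c_n$. Hence $(z,c)$ determines $\theta$.

(c) By (G3) and continuity we can arrange that, in local coordinates,
\[
\bigl|D\Xi_{E_*,0}(\theta_*)^{-1}D\Xi_{E,\eps}(\theta)-I\bigr|\le\tfrac12\qquad\text{on }B .
\]
The inverse function theorem gives the claim.
\end{proof}

In the rest of this section, constants may depend on $B$. Directly from the definition of the path, for $\theta,\theta'\in B$ and $E,E'\in\cU$,
\begin{equation}\label{eq:pos-lip}
\sup_{t\le T}\bigl|X^E(t;\theta)-X^{E'}(t;\theta')\bigr|\le C\bigl(|\theta-\theta'|+\|E-E'\|\bigr).
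\end{equation}

\begin{defn}[Clear trajectories]\label{def:clear}
Let $K\subset B$ be compact, $E\in\cU$ and $\kappa\in[0,1]$. The set $\cZ(E,K,\kappa)$ consists of the points $z$ for which there are $\theta\in K$ with initial state $z$ and distinct indices $i_1,\dots,i_n\le\mu$ such that $c_k(\theta)=c^{i_k}$ for every $k$, while all the other centres are at distance greater than $(1+\kappa)\eps$ from $X^E([0,T];\theta)$. For a density $g\ge0$ we put
\[
S_g(E,K,\kappa):=\int_{\cZ(E,K,\kappa)}g(z)\,dz .
\]
\end{defn}

By Lemma~\ref{lem:chart}(a), such a point $z$ is regular, and $\theta$ is the collision data of its billiard trajectory. In particular, $\theta$ and the indices are unique, and
\begin{equation}\label{eq:Q-lower}
Q^\mu_E(K)\ge m_\mu\bigl(\cZ(E,K,\kappa)\bigr).
\end{equation}
We write $K\Subset K'$ if $K$ and $K'$ are compact subsets of $B$ and $K$ lies in the interior of $K'$.

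\subsection{Comparison in measure}
The next proposition is the central estimate. The precision that it requires does not depend on $n$.

\begin{prop}[Comparison in measure]\label{prop:shadow}
Let $K\Subset K'$, $0<\kappa\le\frac12$, and let $g\ge0$ be continuous with compact support. Then, as $\eps\to0$,
\[
S_g(E,K',\kappa)\ge S_g(E',K,2\kappa)-o(1),
\]
uniformly in the centres and in $E,E'\in\cU$ with $\|E-E'\|\le\eps^{9/8}$.
\end{prop}

\begin{proof}
Put $\eta:=\eps^{9/8}$ and omit the index $\eps$. By \eqref{eq:pos-lip}, $|\Xi_E-\Xi_{E'}|\le C\eta$ on $B$. By Lemma~\ref{lem:chart}(c), for small $\eps$ the map
\[
\sigma:=\Xi_E^{-1}\circ\Xi_{E'}
\]
is defined and injective on a neighbourhood of $K$, and
\begin{equation}\label{eq:sigma}
|\sigma(\theta)-\theta|\le C\eta,\qquad\sigma(K)\subset K',\qquad
|\det D\sigma(\theta)|=\frac{|\det D\Xi_{E'}(\theta)|}{|\det D\Xi_E(\sigma(\theta))|}=1+o(1).
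\end{equation}
The last equality uses the uniform continuity of $D\Xi$ on the compact set $\cE\times[0,\eps_0]\times\overline B$.

Let $z\in\cZ(E',K,2\kappa)$ have collision data $\theta$, and let $h(z)$ be the initial state of $\sigma(\theta)$. By the definition of $\Xi$, the $E$-path of $\sigma(\theta)$ has the same centres as the $E'$-path of $\theta$. By \eqref{eq:pos-lip}, the two paths stay within distance $C\eta$, which is less than $\kappa\eps$ for small $\eps$. Hence
\[
h(z)\in\cZ(E,K',\kappa),\qquad|h(z)-z|\le C\eta .
\]
The map $h$ is injective: $h(z)$ determines its own collision data $\sigma(\theta)$, and therefore $\theta$ and $z$.

It remains to compute its Jacobian. Split $\cZ(E',K,2\kappa)$ into finitely many pieces, according to the tuple $c$ of centres that are hit. On each piece
\[
(h(z),c)=\Gamma_E\circ\sigma\circ\Gamma_{E'}^{-1}(z,c).
\]
The right-hand side is a local diffeomorphism in $(z,c)$ that leaves $c$ fixed. So its Jacobian equals that of $h$. By \eqref{eq:flux} and \eqref{eq:sigma},
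\[
|\det Dh(z)|=|\det D\sigma(\theta)|\,\prod_{k=1}^n\frac{\eps^{d-1}\,\nu_k^E(\sigma(\theta))}{\eps^{d-1}\,\nu_k^{E'}(\theta)}=1+o(1).
\]
The singular powers of $\eps$ cancel exactly. Therefore
\[
S_g(E,K',\kappa)\ge\int_{\cZ(E',K,2\kappa)}g(h(z))\,|\det Dh(z)|\,dz .
\]
We conclude because $g$ is bounded and uniformly continuous, and the domain of integration lies in a fixed compact set.
\end{proof}

\subsection{Comparison for a fixed initial point}
In case (P) we also need a comparison that does not move the initial point. It requires a much higher precision.

\begin{lem}\label{lem:pointwise}
Let $K\Subset K'$ and $\kappa\in(0,1]$. For small $\eps$, if $E,E'\in\cU$ and $\|E-E'\|\le\eps^{n+2}$, then $\cZ(E',K,\kappa)\subset\cZ(E,K',0)$.
\end{lem}

\begin{proof}
Let $z\in\cZ(E',K,\kappa)$ have collision data $\theta'$ and centres $c_1,\dots,c_n$. We construct data $\theta$ for $E$, with the same initial state and the same centres, such that
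\begin{equation}\label{eq:induct}
|t_k-t_k'|+|\omega_k-\omega_k'|\le C\eps^{n+2-k},\qquad 1\le k\le n .
\end{equation}
Suppose that this has been done for the indices below $k$. The two free flights that follow the $(k-1)$-st collision, or that start from $z$ if $k=1$, then differ by at most $a:=C\eps^{n+3-k}$ in position and velocity. Note that $a\le C\eps^3$.

Continue the $E'$-flight through the $k$-th obstacle. Its distance to $c_k$ equals $\eps$ at time $t_k'$, and has derivative at most $-\nu_k/2$ for $|t-t_k'|\le\eps/C$. Hence the $E$-flight is at distance $\eps$ from $c_k$ at some time $t_k$ with $|t_k-t_k'|\le Ca$. The corresponding normal satisfies $|\omega_k-\omega_k'|\le Ca/\eps$. This proves \eqref{eq:induct}.

Thus $|\theta-\theta'|\le C\eps^2$ and $\theta\in K'$. By \eqref{eq:pos-lip} the two paths stay within distance $C\eps^2<\kappa\eps$, so $z\in\cZ(E,K',0)$.
\end{proof}

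\section{The uniform Boltzmann--Grad limit}\label{sec:uniform}

\subsection{Mean and concentration}
Let $B$ and $\cU$ be as in Lemma~\ref{lem:chart}, let $K\subset B$ be compact, and let $g\ge0$ be continuous with compact support. Expectations and probabilities in this subsection refer to the centres, the history being fixed.

\begin{lem}[Mean]\label{lem:mean}
Uniformly in $E\in\cU$ and $\kappa\in[0,1]$,
\[
\mathbb E\,S_g(E,K,\kappa)\ge\int_Kg(z)\,\lambda^n\prod_{k=1}^n\nu_k\,
\exp\Bigl(-\lambda b(1+\kappa)^{d-1}\int_0^T|V|\,dt\Bigr)\,d\theta-o(1).
\]
\end{lem}

\begin{proof}
Let $\mathcal V(\theta)$ be the volume of the closed $(1+\kappa)\eps$-neighbourhood of the path. Summing over the indices of the obstacles that are hit, and changing variables by \eqref{eq:flux}, we obtain
\[
\mathbb E\,S_g(E,K,\kappa)=\frac{\mu!}{(\mu-n)!}\int_Kg(z)\prod_{k=1}^n\bigl(\eps^{d-1}\nu_k\bigr)\,\bigl(1-\mathcal V(\theta)\bigr)^{\mu-n}\,d\theta .
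\]
A ball of radius $r$ that moves a distance $\ell$ sweeps at most $br^{d-1}\ell$ of new volume. Hence
\[
\mathcal V(\theta)\le b(1+\kappa)^{d-1}\eps^{d-1}\int_0^T|V|\,dt+C\eps^d,
\]
and the claim follows from \eqref{eq:BG}.
\end{proof}

We use McDiarmid's inequality \cite{McD} in the following form. Let $S$ be a function of $\mu$ independent variables that changes by at most $a$ when one variable is changed. Then $\mathbb P(S\le\mathbb ES-\delta)\le\exp(-2\delta^2/(\mu a^2))$.

\begin{lem}[Concentration]\label{lem:conc}
There is $c>0$ such that, for small $\eps$ and all $E\in\cU$, $\kappa\in[0,1]$ and $\delta>0$,
\[
\mathbb P\bigl(S_g(E,K,\kappa)\le\mathbb E\,S_g(E,K,\kappa)-\delta\bigr)\le e^{-c\delta^2\mu}.
\]
\end{lem}

\begin{proof}
Fix the centres and a point $p\in\bT^d$. Let $\cZ_p$ be the set of $z\in\cZ(E,K,\kappa)$ whose trajectory comes within distance $2\eps$ of $p$. The speeds of these trajectories are bounded by a constant $R_2$. So each of them spends a time at least $\eps/R_2$ within distance $3\eps$ of $p$. Since the billiard flow preserves Lebesgue measure,
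\[
\frac{\eps}{R_2}\,\Leb(\cZ_p)\le T\,\Leb\{(y,w):|y-p|\le3\eps,\ |w|\le R_2\}\le C\eps^d .
\]
Thus $\Leb(\cZ_p)\le C/\mu$, uniformly in $p$ and in the centres.

Now move one centre from $p$ to $p'$. A point of $\cZ(E,K,\kappa)$ outside $\cZ_p\cup\cZ_{p'}$ belongs to the corresponding set of the new configuration. The same is true with the two configurations exchanged. Hence $S_g$ changes by at most $C\|g\|_\infty/\mu$, and McDiarmid's inequality applies.
\end{proof}

\begin{lem}[Nets]\label{lem:net}
For $0<\eta<1$, every subset of $\cE$ contains an $\eta$-net with at most $\exp(C\eta^{-1-d/4})$ elements.
\end{lem}

\begin{proof}
By \cite{KT}, a ball of $W^{4,\infty}(\bT^d)$ is covered by $\exp(C\eta^{-d/4})$ sets of diameter $\eta/3$ in the uniform norm. Apply this at $O(1/\eta)$ times spaced by at most $\eta/(3M_1)$. This covers $\cE$ by $\exp(C\eta^{-1-d/4})$ sets of diameter at most $\eta$. Choose one point of the given subset in each of these sets that meets it.
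\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Fix a non-returning history $E_*$ and $\delta>0$. We first find a neighbourhood $\cU$ of $E_*$ such that, almost surely, for all large $\mu$,
\begin{equation}\label{eq:local}
\dist(Q^\mu_E,P_{E_*})\le25\,\delta\qquad\text{for every }E\in\cU .
\end{equation}

\emph{Step 1: localisation.}
By Proposition~\ref{prop:good} and the inner regularity of $P_{E_*}$, there are finitely many compact sets $K_\alpha\Subset K'_\alpha\Subset K''_\alpha$, $1\le\alpha\le a$, with the following properties. Each $K''_\alpha$ lies in a ball given by Lemma~\ref{lem:chart}. The $K''_\alpha$ are disjoint and have diameter at most $\delta$. Finally,
\[
\sum_\alpha p_\alpha\ge1-\delta,\qquad\text{where }p_\alpha:=P_{E_*}(K_\alpha).
\]
Put $\delta':=\delta/a$, and choose a continuous $g\ge0$ with compact support and $\|g-f_0\|_{L^1}\le\delta'$. Replacing $f_0$ by $g$ in \eqref{eq:PE} changes the measure of any set by at most $\delta'$. By Lemma~\ref{lem:mean} and continuity in $E$, we can therefore choose $\kappa\in(0,\frac12]$ and an open neighbourhood $\cU$ of $E_*$, contained in those of Lemma~\ref{lem:chart}, such that for large $\mu$
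\[
\mathbb E\,S_g(E',K_\alpha,2\kappa)\ge p_\alpha-2\delta'\qquad\text{for all }E'\in\cU\text{ and all }\alpha .
\]
By Lemma~\ref{lem:lip} we may also assume that $\dist(P_E,P_{E_*})\le\delta$ on $\cU$.

\emph{Step 2: the union bound.}
Take an $\eps^{9/8}$-net of $\cU$ as in Lemma~\ref{lem:net}. The logarithm of its cardinality is $o(\mu)$, because
\[
\frac98\Bigl(1+\frac d4\Bigr)<d-1\qquad\text{for }d\ge3 .
\]
By Lemma~\ref{lem:conc}, outside an event of probability at most $e^{-c\mu}$ we have $S_g(E',K_\alpha,2\kappa)\ge p_\alpha-3\delta'$ for all $E'$ in the net and all $\alpha$. We apply Proposition~\ref{prop:shadow} and then replace $g$ by $f_0$. By the Borel--Cantelli lemma, almost surely for large $\mu$,
\begin{equation}\label{eq:allE}
S_{f_0}(E,K'_\alpha,\kappa)\ge p_\alpha-5\delta'\qquad\text{for all }E\in\cU\text{ and all }\alpha .
\end{equation}

\emph{Step 3: a lower bound for $Q^\mu_E$.}
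We claim that almost surely, for large $\mu$,
\begin{equation}\label{eq:q}
q_\alpha:=Q^\mu_E(K''_\alpha)\ge p_\alpha-6\delta'\qquad\text{for all }E\in\cU\text{ and all }\alpha .
\end{equation}
In case (V) this follows from \eqref{eq:Q-lower} and \eqref{eq:allE}.

In case (P), let $n$ be the largest number of collisions in the sets $K_\alpha$, and take an $\eps^{n+2}$-net of $\cU$. The logarithm of its cardinality is bounded by a power of $\mu$, hence is $o(N)$. Condition on the centres and fix $E'$ in this net. By McDiarmid's inequality in the variables $z_1,\dots,z_N$,
\[
m_\mu\bigl(\cZ(E',K'_\alpha,\kappa)\bigr)\ge S_{f_0}(E',K'_\alpha,\kappa)-\delta'
\]
outside an event of probability at most $e^{-2\delta'^2N}$. After a union bound over the net and over $\alpha$, these probabilities are still summable in $\mu$. For $E\in\cU$ choose $E'$ in the net with $\|E-E'\|\le\eps^{n+2}$. Lemma~\ref{lem:pointwise} gives $\cZ(E',K'_\alpha,\kappa)\subset\cZ(E,K''_\alpha,0)$, and \eqref{eq:q} follows from \eqref{eq:Q-lower} and \eqref{eq:allE}.

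\emph{Step 4: conclusion.}
Since $\sum q_\alpha\le1$ and $\sum p_\alpha\ge1-\delta$, \eqref{eq:q} gives
\[
\sum_\alpha|q_\alpha-p_\alpha|\le13\,\delta,\qquad Q^\mu_E\Bigl(\Theta\setminus\bigcup_\alpha K''_\alpha\Bigr)\le7\delta .
\]
A $1$-Lipschitz function varies by at most $\delta$ on each $K''_\alpha$. This proves \eqref{eq:local}.

Finally, $\cE$ is a separable metric space. For each $\delta=1/j$, countably many of the neighbourhoods $\cU$ therefore cover all the non-returning histories. Almost surely \eqref{eq:local} holds eventually for each of them. If $E_{**}$ is any non-returning history in such a neighbourhood, then $\dist(Q^\mu_E,P_{E_{**}})\le26\,\delta$ for all $E$ near $E_{**}$ and all large $\mu$. Letting $j\to\infty$ proves the theorem. \qed

\section{The self-consistent problems}\label{sec:nonlinear}

We shall use the following consequence of Theorem~\ref{thm:uniform}. Suppose that $E_\mu\to E$ along a subsequence and that $E$ is non-returning. Then the mass of $Q^\mu_{E_\mu}$ tends to one, and for every $t$ and every bounded continuous $\psi$,
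\begin{equation}\label{eq:marginal}
\int\psi\bigl(X^{E_\mu}(t),V^{E_\mu}(t)\bigr)\,dQ^\mu_{E_\mu}\longrightarrow\int\psi\bigl(X^E(t),V^E(t)\bigr)\,dP_E .
\end{equation}
Indeed, by \eqref{eq:path-lip} we may replace $E_\mu$ by $E$ in the integrand. The resulting function of $\theta$ is continuous outside the $P_E$-null set where some $t_k$ equals $t$. The same argument applies to lifted displacements, and to times $t_\mu\to t$.

\subsection{Proof of Theorem~\ref{thm:main}}

(1) Let $X$ be a path with speed at most $R_1$. The field $-\nabla\Phi(x-X(t))$ belongs to $\cE$, by the choice of $M_0$ and $M_1$. So does any average of such fields with total weight at most one. In particular $\cT(\cE)\subset\cE$. By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:volterra}
\|\cT(E)(t,\cdot)-\cT(E')(t,\cdot)\|_\infty\le C\int_0^t\|E(s,\cdot)-E'(s,\cdot)\|_\infty\,ds .
\end{equation}
Hence an iterate of $\cT$ is a contraction, and $\cT$ has a unique fixed point $\overline E$. The same estimate gives uniqueness on every shorter interval $[0,T']$.

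In case (V), the right-hand side of \eqref{eq:micro-fp} defines a map of $\cE$ into itself. It is continuous by Lemma~\ref{lem:billiard} and dominated convergence, so Schauder's theorem gives a solution, as in \cite{Cas}. In case (P), the initial configuration has an absolutely continuous law. Thus \eqref{eq:newton} has almost surely a unique solution, and the field that it generates is a solution in the sense of Definition~\ref{def:micro}.

(2) We work on the almost sure event on which Theorem~\ref{thm:uniform} holds on $[0,T]$ and on every interval $[0,T']$ with rational $T'<T$. Let $E$ be a limit point of $(E_\mu)$ in the compact set $\cE$, and put
\[
t_0:=\sup\{t\in[0,T]:E=\overline E\text{ on }[0,t)\}.
\]
Suppose that $t_0<T$. The history $E$ has no degenerate return with $s,t\le t_0$. By Lemma~\ref{lem:returns}(c) and (a), it is non-returning on $[0,T']$ for some rational $T'\in(t_0,T)$. Using \eqref{eq:marginal} on this interval, we pass to the limit in \eqref{eq:micro-fp} and find $E=\cT(E)$ on $[0,T']$. By \eqref{eq:volterra}, $E=\overline E$ on $[0,T']$, a contradiction.

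Thus $\overline E$ is the only limit point, and $E_\mu\to\overline E$. Since $\overline E$ is non-returning, the other claims follow from Theorem~\ref{thm:uniform} and \eqref{eq:marginal}.

(3) We have $|D_x\overline E|\le\|D^2\Phi\|_\infty$, so the first claim is Lemma~\ref{lem:returns}(b). For the second, consider the histories that depend only on $(t,x^{(1)})$ and are parallel to the first coordinate axis. They form a closed subset of $\cE$, which contains $0$. For such a history the spatial density of $f^E(t)$ depends only on $x^{(1)}$, so the subset is invariant under $\cT$. Hence it contains $\overline E$. The other components of a free flight of $\overline E$ then satisfy
\[
Y^{(j)}(t;s,z)-x^{(j)}=(t-s)\,v^{(j)},\qquad 2\le j\le d .
\]
The rank in Definition~\ref{def:return} is therefore at least $d-1\ge2$. \qed

\subsection{Proof of Theorem~\ref{thm:thermo}}
Almost surely $u_\mu\to1$: the velocities are bounded, the obstacles have total volume $O(\eps)$, and in case (P) we apply McDiarmid's inequality to the particles. So for large $\mu$ the functions $A_\mu$ are $2|F|$-Lipschitz, and they are relatively compact in $C([0,T])$.

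For such a function $A$, use the velocity $w=e^Av$ of \cite{Cas} and the time $s=s_A(t):=\int_0^te^{-A}$. Write $a(s):=A(t)$. The equations of motion become
\[
\frac{dx}{ds}=w,\qquad\frac{dw}{ds}=E_A(s):=e^{2a(s)}F,
\]
and the reflection law is unchanged. Extend $E_A$ as a constant from $s_A(T)$ up to $T_1:=Te^{2|F|T}$. For suitable $M_0$ and $M_1$, all these fields are histories on $[0,T_1]$, and $A\mapsto E_A$ is continuous. They are non-returning by Lemma~\ref{lem:returns}, since $D_xE_A=0$.

Let $A$ be a limit point of $(A_\mu)$. By \eqref{eq:marginal} and \eqref{eq:thermo-fp},
\begin{equation}\label{eq:a}
a(s)=\int\bigl\langle F,X^{E_A}(s;\theta)-x\bigr\rangle\,dP_{E_A}(\theta),\qquad0\le s\le s_A(T).
\end{equation}
If $a$ and $a'$ both satisfy \eqref{eq:a}, Lemma~\ref{lem:lip} gives $|a(s)-a'(s)|\le C\int_0^s|a-a'|$ on their common interval. Thus they agree there. Since $t=\int_0^se^a$, the corresponding functions $A$ and $A'$ coincide on $[0,T]$. So the limit point is unique and deterministic. The whole sequence converges, and \eqref{eq:marginal} gives the convergence of $f_\mu(t)$.

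Because $w\,ds=v\,dt$, the limit process jumps at rate $\lambda\langle-v,\omega\rangle_+\,d\omega$ in the original variables, and it moves under the force $F-\dot Av$. Its law $f$ therefore solves the stated kinetic equation. Differentiating \eqref{eq:a} in $t$ gives $\dot A=\int\langle F,v\rangle f$. Finally, collisions preserve the speed, so $u:=\int|v|^2f$ satisfies $\dot u=2\dot A\,(1-u)$ and $u(0)=1$. Hence $u\equiv1$. \qed

\section{Open problems}\label{sec:open}

\emph{Fewer particles.} The condition $\log N/\log\mu\to\infty$ is used only in Step 3 of the proof of Theorem~\ref{thm:uniform}. There the initial points cannot be moved, and we fall back on Lemma~\ref{lem:pointwise}. We expect Theorem~\ref{thm:main} to hold whenever $N\to\infty$. A proof would probably have to use the self-consistency of the field, and not only its regularity.

\medskip
\emph{Singular potentials.} The union bound requires an $o(\eps)$-net of the histories with $e^{o(\mu)}$ elements. Fields generated by the Coulomb potential and a bounded density are too rough for Lemma~\ref{lem:net}, so the Boltzmann--Poisson system is not covered.

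\medskip
\emph{Two dimensions.} We used $d\ge3$ in the count of Step 2 of that proof, and in Step 1 of the proof of Proposition~\ref{prop:good}. Both arguments would need to be refined for $d=2$.

\medskip
\emph{Degenerate returns.} We do not know whether a solution of \eqref{eq:VB} can fail to be non-returning. If it can, one should expect a limit with memory, as in \cite{BMHH,NSS}.

\medskip
\emph{Hard spheres.} For the nonlinear Vlasov--Boltzmann equation the obstacles are the particles themselves, and their number cannot be separated from the number of sources of the field. The difficulty described in the first problem is then unavoidable, and our argument does not apply.

\begin{thebibliography}{99}

\bibitem{BELM} S. Bastea, R. Esposito, J. L. Lebowitz and R. Marra, \emph{Binary fluids with long range segregating interaction. I: Derivation of kinetic and hydrodynamic equations}, J. Stat. Phys. \textbf{101} (2000).

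\bibitem{BMHH} A. V. Bobylev, F. A. Maa\o, A. Hansen and E. H. Hauge, \emph{Two-dimensional magnetotransport according to the classical Lorentz model}, Phys. Rev. Lett. \textbf{75} (1995).

\bibitem{BBS} C. Boldrighini, L. A. Bunimovich and Ya. G. Sinai, \emph{On the Boltzmann equation for the Lorentz gas}, J. Stat. Phys. \textbf{32} (1983).

\bibitem{Bol} S. V. Bolotin, \emph{Degenerate billiards}, Proc. Steklov Inst. Math. \textbf{295} (2016).

\bibitem{BCELM} F. Bonetto, E. A. Carlen, R. Esposito, J. L. Lebowitz and R. Marra, \emph{Propagation of chaos for a thermostated kinetic model}, J. Stat. Phys. \textbf{154} (2014).

\bibitem{BH} W. Braun and K. Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. \textbf{56} (1977).

\bibitem{Cas} R. Castorrini, \emph{Mean-field limit and Vlasov equation for a Gaussian-thermostatted Lorentz gas}, arXiv preprint, October 2026.

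\bibitem{DHM} Y. Deng, Z. Hani and X. Ma, \emph{Long time derivation of the Boltzmann equation from hard sphere dynamics}, arXiv:2408.07818.

\bibitem{DR} L. Desvillettes and V. Ricci, \emph{Non-Markovianity of the Boltzmann--Grad limit of a system of random obstacles in a given force field}, Bull. Sci. Math. \textbf{128} (2004).

\bibitem{Dob} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. \textbf{13} (1979).

\bibitem{Gal} G. Gallavotti, \emph{Rigorous theory of the Boltzmann equation in the Lorentz gas}, Nota interna 358, Istituto di Fisica, Universit\`a di Roma, 1972.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959).

\bibitem{Lan} O. E. Lanford, \emph{Time evolution of large classical systems}, in Dynamical Systems, Theory and Applications, Lecture Notes in Physics \textbf{38}, Springer, 1975.

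\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{Kinetic theory for the low-density Lorentz gas}, Mem. Amer. Math. Soc. \textbf{294} (2024).

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge University Press, 1989.

\bibitem{NSS} A. Nota, C. Saffirio and S. Simonella, \emph{Two-dimensional Lorentz process for magnetotransport: Boltzmann--Grad limit}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022).

\bibitem{Now} D. Nowak, \emph{The Lorentz gas in a mean-field potential: weak coupling and diffusive regime}, arXiv preprint, 2024.

\bibitem{Spo} H. Spohn, \emph{The Lorentz process converges to a random flight process}, Comm. Math. Phys. \textbf{60} (1978).

\end{thebibliography}

\end{document}
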